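\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{Atheorem}{Theorem}
\renewcommand{\theAtheorem}{\Alph{Atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\CC{\mathbf{C}}
\def\QQ{\mathbf{Q}}
\def\RR{\mathbf{R}}
\def\ZZ{\mathbf{Z}}
\def\one{\mathbf{1}}
\def\K{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\cQ{\mathcal{Q}}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\rk{\operatorname{rank}}
\def\link{\operatorname{link}}
\def\loops{\operatorname{loops}}
\def\ext{{\textstyle\bigwedge}}

\title[External activity and the tropical $f$-vector conjecture]
{The external activity complex and the tropical $f$-vector conjecture,
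by Euler integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Berget and Fink that the external
activity complex of a pair of matroids is Cohen--Macaulay, and that its
$K$-polynomial is bivaluative and is computed by tautological classes.
The same setup shows, by a deletion--contraction recursion, that every
coefficient of Speyer's $g$-polynomial is non-negative. This gives a short
proof of the tropical $f$-vector conjecture. The arguments use no
realizations of matroids and no Hodge theory.
\end{abstract}

\maketitle

\section{Introduction}

Tropical linear spaces are encoded by subdivisions of the hypersimplex
$\Sigma(r,n)$, $0<r<n$, into matroid base polytopes. Speyer proposed a sharp
bound on the size of any such subdivision.

\begin{conjecture}[The tropical $f$-vector conjecture \cite{Spe08}]\label{conj}
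Every matroid subdivision of $\Sigma(r,n)$ has at most
\[
  \frac{(n-i-1)!}{(r-i)!\,(n-r-i)!\,(i-1)!}
\]
interior faces of dimension $n-i$. The bound is read as $0$ when $i>\min(r,n-r)$.
\end{conjecture}

Berget and Fink \cite{BF} approached this through a simplicial complex
attached to a pair of matroids. They reach their theorems about it by way of
Kempf collapsings, rational singularities, Gr\"obner degenerations and
tropical intersection theory. Wang \cite{W3} has since proved the conjecture
by a long argument involving harmonic cochains on Bergman fans and the
Orlik--Solomon algebra.

Here we prove the main theorems of \cite{BF}, and the conjecture, by
elementary means. For a weight vector $p$, let $M^p$ be the matroid of
maximum-weight bases of $M$. The invariants in question are integrals over
$p$, against Euler characteristic, of simple invariants of these matroids.
The Cohen--Macaulay property comes from the way the loops of $M^p$ change
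with $p$. The conjecture comes from deletion and contraction in the Tutte
polynomial of $M^p$.

\subsection{Pairs of matroids}\label{ssec:pairs}
Throughout, $E=[n]$ with $n\ge1$. A \emph{pair} $(M_1,M_2)$ consists of two
matroids on $E$ with no common loop. Call $I\subseteq E$ independent if
\[
  |S|<\rk_{M_1}(S)+\rk_{M_2}(S)\qquad\text{for all nonempty }S\subseteq I.
\]
By the Edmonds--Rota theorem \cite[Chapter~11]{Oxl} this defines a matroid
$D=D(M_1,M_2)$, the \emph{diagonal Dilworth truncation}. A circuit $C$ of $D$
satisfies $|C|=\rk_{M_1}(C)+\rk_{M_2}(C)$, by minimality and the absence of
common loops. By the matroid union theorem it therefore has a decomposition
$C=I_1\sqcup I_2$ with $I_k$ a basis of $M_k|C$.

Take variables $x_i,y_i$ for $i\in E$, write $x_S=\prod_{i\in S}x_i$ and
$y_S=\prod_{i\in S}y_i$, and identify squarefree monomials with sets of
variables. Fix weights $w=(w_x,w_y)\in\RR^E\times\RR^E$ for the variables
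which are \emph{generic}, meaning that the entries of $w_x-w_y$ are linearly
independent over $\QQ$. The \emph{initial decomposition} of $C$ is the one
for which $y_{I_1}x_{I_2}$ has the greatest weight. For a basis $B$ of $D$,
let $E_k(B)$ be the set of $e\notin B$ that lie in the part $I_k$ of the
initial decomposition of the unique circuit in $B\cup e$. The
\emph{external activity complex} $\Delta_w=\Delta_w(M_1,M_2)$ has the facets
\[
  x_{B\cup E_1(B)}\,y_{B\cup E_2(B)},\qquad B\text{ a basis of }D.
\]

Let $[\cS_M]$ and $[\cQ_M]$ be the tautological $K$-classes of $M$ on the
permutohedral variety \cite{BEST}; we recall them in Section~\ref{sec:K}.
The next two statements are Theorems C and D of \cite{BF}, here over an
arbitrary field $\Bbbk$.

\begin{Atheorem}\label{thm:A}
Let $(M_1,M_2)$ be a pair of matroids.
\begin{enumerate}
\item The finely graded $K$-polynomial of $\Delta_w$ is a bivaluative
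function of the pair.
\item $\Delta_w$ is Cohen--Macaulay over $\Bbbk$.
\item Under $x_i\mapsto U_1T_i$ and $y_i\mapsto U_2T_i$, the $K$-polynomial
of $\Delta_w$ becomes
\[
  \sum_{i,j}\chi^T\big(\ext^i[\cQ_{M_1}^\vee]\cdot\ext^j[\cQ_{M_2}^\vee]\big)
  (-U_1)^i(-U_2)^j .
\]
Setting all $T_i=1$ gives the $\ZZ^2$-graded formula, with $\chi$ in place
of $\chi^T$.
\end{enumerate}
\end{Atheorem}

\begin{Atheorem}\label{thm:B}
Let $\rho=\rk D(M_1,M_2)$. If $i+j=n$, then
\[
  (-1)^{\rho}\,\chi\big(\ext^i[\cQ_{M_1}^\vee]\cdot\ext^j[\cQ_{M_2}^\vee]\big)
  =\sum_{B\in\binom Ei}\dim_\Bbbk\widetilde H_{\rho-1}
  \big(\link_{\Delta_w}(x_{E\setminus B}\,y_B);\Bbbk\big),
\]
where a non-face contributes zero.
\end{Atheorem}

\subsection{The tropical $f$-vector conjecture}
Speyer's polynomial $g_M(t)$ is zero if $M$ has a loop or a coloop. Otherwise,
if $M$ has $c$ connected components, it is defined by
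\begin{equation}\label{eq:g}
  \sum_{i,j}\chi\big(\ext^i[\cS_M]\cdot\ext^j[\cQ_M^\vee]\big)\,u^iv^j
  =(-1)^c\,g_M(uv-1);
\end{equation}
see \cite[Section~6]{FS} and \cite[Section~10.5]{BEST}. The normalization is
$g_{U_{1,2}}=t$. The invariant $\omega(M)$ is the coefficient of $t^{\rk M}$
in $g_M$. We take the following properties from \cite{Spe09,FS}.
\begin{itemize}
\item[(G1)] $g_{M\oplus M'}=g_M\,g_{M'}$.
\item[(G2)] If the interior faces of a subdivision of the base polytope of
$M$ are the base polytopes of $N_1,\dots,N_s$, then $g_M=\sum_j g_{N_j}$.
\item[(G3)] The coefficient of $t^i$ in $g_{U_{r,n}}$, for $i\ge1$, is the
bound in Conjecture~\ref{conj}.
\item[(G4)] If $M$ is connected with at least two elements, the coefficient
of $t$ in $g_M$ is Crapo's invariant $\beta(M)$, which is positive.
\end{itemize}

\begin{Atheorem}\label{thm:C}
For every matroid $M$, all coefficients of $g_M(t)$ are non-negative.
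\end{Atheorem}

This gives both assertions of \cite[Theorem~E]{BF}, by Speyer's original
deduction.

\begin{Atheorem}\label{thm:D}
Every matroid has $\omega(M)\ge0$, and Conjecture~\ref{conj} holds.
\end{Atheorem}

\begin{proof}
The first claim is part of Theorem~\ref{thm:C}. An interior face of dimension
$n-i$ in a subdivision of $\Sigma(r,n)$ belongs to a matroid $N$ with $i$
components and no loops or coloops. By (G1), (G4) and Theorem~\ref{thm:C},
the coefficient of $t^i$ in $g_N$ is at least $1$. Every other interior face
contributes a non-negative amount to the coefficient of $t^i$ in (G2).
Now apply (G3).
\end{proof}

\subsection{Relation to previous work}
None of the four theorems is new; our contribution is their proofs.
Theorems~\ref{thm:A} and~\ref{thm:B} and the inequality $\omega\ge0$ are due to
Berget and Fink. Eur, Fink and Larson \cite{EFL} obtained $\omega\ge0$ again
from vanishing theorems for matroids, and Wang \cite{W2} used their results
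to reprove the Cohen--Macaulay property and extend it to tuples of matroids.

The passage from $\omega\ge0$ to Conjecture~\ref{conj} in \cite{BF} relied on
an early version of a reduction of Fink, Shaw and Speyer, to which a
connectivity hypothesis was later added \cite[Theorem~1.5]{FSS}. This is why
we prove Theorem~\ref{thm:C}. Speyer \cite{Spe09} proved it for matroids
realizable over $\CC$. The general case appears in \cite{W3}, where the
non-realizable part is credited to an AI-generated proof obtained by Ferroni.
That paper establishes a homological vanishing theorem, which we neither use
nor recover. It also reports that Gupta has announced another proof. We have
not seen Gupta's argument and cannot compare ours with it.

We borrow several ideas, though we prove each statement we need from them.
\begin{itemize}
\item The monomials $m(p)$ of Section~\ref{sec:CM}, their tropical convexity,
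and their use to write the $K$-polynomial as an Euler integral all come from
\cite[Section~6]{BF}. So does the tree in Section~\ref{sec:g}, which also
appears in \cite{AEP}.
\item Proposition~\ref{prop:product} is Wang's product rule for Grothendieck
weights \cite{W1,W2}, which is also the starting point of \cite{W3}.
Proposition~\ref{prop:taut} is essentially the formula of Fink and Speyer for
the Tutte polynomial \cite{FS}; see also \cite{W2}.
\item The regular sequence $x_i-y_i$ is familiar from oriented matroid ideals
\cite{OY} and Cartwright--Sturmfels ideals \cite{CDG}. The combinatorics
behind it is that of Lawrence's lopsided sets \cite{Law}.
\item Morse theory on tropical linear spaces, with local contributions from
halfspaces in Bergman fans, is due to Adiprasito and Bj\"orner \cite{AB}.
\end{itemize}

Two points account for the brevity. First, the regular sequence can be
checked directly, so that nothing has to be transferred from the realizable
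case. Second, we split off the line bundle $\det[\cS_M]$ in \eqref{eq:g}, as
is done for $\omega$ in \cite{EFL}. This turns $g_M$ into a sum of integrals
over pointed cones. On each cone we are free to choose a lexicographic height
function, and the local contributions then obey deletion and contraction.

\subsection{Organization}
Section~\ref{sec:background} collects background, and Section~\ref{sec:K}
converts Euler characteristics in $K$-theory into integrals.
Section~\ref{sec:CM} proves Theorems~\ref{thm:A} and~\ref{thm:B}.
Section~\ref{sec:g} proves Theorem~\ref{thm:C} and does not depend on
Section~\ref{sec:CM}.

\section{Combinatorial background}\label{sec:background}

\subsection{Simplicial complexes}
See \cite{MS} for the following facts. Let $\Delta$ be a simplicial complex on
a finite set of variables, not all of which need be vertices. Its
Stanley--Reisner ring $\Bbbk[\Delta]$ is reduced, and each minimal prime is
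generated by the variables outside a facet. Its finely graded $K$-polynomial is
\begin{equation}\label{eq:Kdef}
  \K(\Delta)=\sum_{F\in\Delta}\ \prod_{z\in F}z\ \prod_{z\notin F}(1-z).
\end{equation}
A Cohen--Macaulay complex is pure, and by Reisner's criterion its links have
reduced homology only in their top dimension. The independence complex of a
matroid is shellable \cite{PB}, hence Cohen--Macaulay over every field.

\subsection{Matroids}
Write $e_S\in\RR^E$ for the indicator vector of $S$, and put $\one=e_E$.
Let $P(M)$ and $IP(M)$ be the convex hulls of the indicator vectors of the
bases and of the independent sets of $M$. For a polytope $P$, let $P^p$ be
the face on which $\langle p,\cdot\rangle$ is largest, so that
$P(M^p)=P(M)^p$.

The \emph{chain} of $p\in\RR^E$ is the sequence
$\emptyset=S_0\subsetneq\dots\subsetneq S_k=E$ of its upper level sets, and
the sets $S_a\setminus S_{a-1}$ are its \emph{blocks}. The vectors with a
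given chain form a relatively open \emph{braid cone} $\sigma$, whose image in
$V=\RR^E/\RR\one$ has dimension $k-1$. By the greedy algorithm,
\[
  M^p=\bigoplus_{a=1}^k M|S_a/S_{a-1},
\]
which we also write as $M^\sigma$. In particular,
\begin{align}
  i\text{ is a loop of }M^p
   &\iff i\text{ is spanned in $M$ by }\{j:p_j>p_i\},\label{eq:loop}\\
  i\text{ is a coloop of }M^p
   &\iff i\text{ is not spanned in $M$ by }\{j\ne i:p_j\ge p_i\}.\label{eq:coloop}
\end{align}

\subsection{Polytopes and valuations}
On the span of the indicator functions of polyhedra there is a unique linear
functional $f\mapsto\int f\,d\chi$ that gives the value $1$ to every nonempty
closed convex polyhedron \cite[Section~I.7]{Bar}. A function invariant under
$\RR\one$ has the same integral on $\RR^E$ as on $V$. We use two standard
evaluations.
\begin{itemize}
\item[(E1)] If $Y\subseteq\RR^E$ is a finite union of closed polyhedra, then
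$\int_Yd\chi$ is the topological Euler characteristic of $Y\cap[-R,R]^E$ for
large $R$.
\item[(E2)] If $Q$ is a nonempty relatively open convex polyhedron containing
no line, then $\int_Qd\chi$ is $(-1)^{\dim Q}$ when $Q$ is bounded, and $0$
otherwise.
\end{itemize}

A function of a matroid $M$ on $E$ is \emph{valuative} if it depends linearly
on the indicator function of $P(M)$. A function of pairs is \emph{bivaluative}
if, after extension by zero to matroids with a common loop, it depends
bilinearly on the two indicator functions.

\begin{lemma}\label{lem:val}
Fix $q\in\RR^E$ and $S,L\subseteq E$. The indicator of the condition
``$\loops(M)=S$ and $\loops(M^q)=L$'' is a valuative function of $M$.
\end{lemma}

\begin{proof}
For $q'\in\RR^E$, let $h(M)$ be the maximum of $\langle q',\cdot\rangle$ on
$P(M)$. The indicator of $h(M)\ge c$ is the integral of the indicator of $P(M)$
over a closed halfspace, so it is valuative. Since $h$ takes finitely many
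values, every function of $h(M)$ is valuative.
Take $q'=q+\varepsilon e_L+\varepsilon^{-1}e_S$ with $\varepsilon>0$ small.
Then $h(M)$ lies in the finite set $\{\langle q,e_A\rangle:A\subseteq E\}$
exactly when $S\subseteq\loops(M)$ and $L\subseteq\loops(M^q)$.
Inclusion--exclusion finishes the proof.
\end{proof}

A \emph{generalized permutohedron} is a polytope $P$ whose face $P^p$ depends
only on the chain of $p$. For polytopes $P,Q\subset\RR^E$, a \emph{splitting}
of a point $d\in P+Q$ is a pair $(a,b)\in P\times Q$ with $a+b=d$. Its
\emph{cost} is $\langle w_x,a\rangle+\langle w_y,b\rangle$. The next lemma is a
form of Frank's weight-splitting theorem \cite{Fra}.

\begin{lemma}\label{lem:split}\leavevmode
\begin{enumerate}
\item For any $w$, a splitting $(a,b)$ of $d$ is cheapest if and only if there
is $p\in\RR^E$ with $a\in P^{p-w_x}$ and $b\in Q^{p-w_y}$.
\item If $w$ is generic and $P,Q$ are lattice generalized permutohedra, then
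each lattice point of $P+Q$ has a unique cheapest splitting, and this
splitting is integral.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is linear programming duality, with $p$ the vector of multipliers for
the equation $a+b=d$. For (2), Edmonds' polymatroid intersection theorem
\cite{Edm} says that $P\cap(d-Q)$ has integral vertices. Up to a constant the
cost is $\langle w_x-w_y,a\rangle$, which takes distinct values at distinct
lattice points.
\end{proof}

\section{Products in $K$-theory}\label{sec:K}

\subsection{The permutohedral variety}
Our conventions are those of \cite{BEST}. The torus $T=(\CC^\times)^E$ acts on
the permutohedral variety $X_n$, with fixed points indexed by the orderings
$\pi$ of $E$. A class $\xi\in K^T_0(X_n)$ is determined by its restrictions
$\xi_\pi\in\ZZ[T_1^{\pm1},\dots,T_n^{\pm1}]$. Its equivariant Euler
characteristic is the Laurent polynomial
\begin{equation}\label{eq:loc}
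  \chi^T(\xi)=\sum_\pi\xi_\pi\,\delta_\pi,\qquad
  \delta_\pi=\prod_{i=1}^{n-1}\frac1{1-T_{\pi(i+1)}/T_{\pi(i)}},
\end{equation}
and $\chi(\xi)$ is the value of this polynomial at $T_1=\dots=T_n=1$.
For $p\in\RR^E$ put
\[
  \xi^\flat(p)=\sum_{\pi\,:\,p_{\pi(1)}\ge\dots\ge p_{\pi(n)}}\xi_\pi
  \prod_{i\,:\,p_{\pi(i)}=p_{\pi(i+1)}}\frac1{1-T_{\pi(i+1)}/T_{\pi(i)}}.
\]
This is the equivariant Euler characteristic of $\xi$ on the orbit closure
indexed by the braid cone of $p$, called the \emph{Grothendieck weight} of
$\xi$. Note that $\xi^\flat(0)=\chi^T(\xi)$.

A lattice generalized permutohedron $P$ gives a line bundle $\cL_P$. Its
restriction at $\pi$ is $T^a$, where $a$ is the vertex $P^p$ for
$p_{\pi(1)}>\dots>p_{\pi(n)}$. We need two standard facts. The classes $\cL_P$
span $K^T_0(X_n)$ as an abelian group (\cite{Mor}; see also
\cite[Appendix~A]{EHL}). And by Brion's formula \cite{Bri},
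\begin{equation}\label{eq:brion}
  \cL_P^\flat(p)=\sum_{a\in P^p\cap\ZZ^E}T^a .
\end{equation}

\begin{proposition}\label{prop:product}
For generic $w$ and all $\xi,\eta\in K_0^T(X_n)$,
\[
  \chi^T(\xi\eta)=\int\xi^\flat(p-w_x)\,\eta^\flat(p-w_y)\,d\chi(p).
\]
\end{proposition}

\begin{proof}
Both sides are bilinear, so let $\xi=\cL_P$ and $\eta=\cL_Q$. By
\eqref{eq:brion}, the right side is the sum, over lattice points $a\in P$ and
$b\in Q$, of $T^{a+b}$ times the Euler integral of the closed convex polyhedron
\[
  \{p: a\in P^{p-w_x},\ b\in Q^{p-w_y}\}.
\]
By Lemma~\ref{lem:split}, each lattice point of $P+Q$ is $a+b$ for exactly one
pair making this polyhedron nonempty. So the right side is
$\sum_{d\in(P+Q)\cap\ZZ^E}T^d=\chi^T(\cL_{P+Q})$, and $\cL_{P+Q}=\cL_P\cL_Q$.
\end{proof}

\subsection{Tautological classes of matroids}
Let $M$ have rank $r$, and let $B(\pi)$ be the basis chosen greedily in the
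order $\pi$. The tautological classes are given by
\[
  [\cS_M]_\pi=\sum_{i\in B(\pi)}T_i^{-1},\qquad
  [\cQ_M]_\pi=\sum_{i\notin B(\pi)}T_i^{-1}.
\]
Dualizing inverts the $T_i$, and exterior powers are elementary symmetric
functions of the summands. We collect these in the class
\[
  \Xi_M=\sum_{i,j}s^iu^{r-i}v^j\,\ext^i[\cS_M^\vee]\cdot\ext^j[\cQ_M^\vee],
\]
whose restriction at $\pi$ is
$\prod_{i\in B(\pi)}(u+sT_i)\prod_{i\notin B(\pi)}(1+vT_i)$. Put
\[
  R_M=\sum_{A\subseteq E}T^{e_A}\,s^{\rk A}\,u^{r-\rk A}\,v^{|A|-\rk A}.
\]

\begin{proposition}\label{prop:taut}
$\Xi_M^\flat(p)=R_{M^p}$ for all $p\in\RR^E$.
\end{proposition}

\begin{proof}
Both sides factor over the blocks of $p$, so it is enough to prove
$\chi^T(\Xi_M)=R_M$. This is clear for $n=1$. Let $n>1$ and fix $j\in E$.

As $T_j\to0$, we have $\delta_\pi=O(T_j)$ unless $j$ is last in $\pi$. As
$T_j\to\infty$, we have $\delta_\pi=O(T_j^{-1})$ unless $j$ is first. In the two
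exceptional cases, $\delta_\pi$ tends to the corresponding product for the
ordering of $E\setminus j$. Hence the Laurent polynomial \eqref{eq:loc} involves
only the powers $T_j^0$ and $T_j^1$. Their coefficients come from the orderings
with $j$ last and with $j$ first, respectively, so
\[
  \chi^T(\Xi_M)=\alpha\,\chi^T(\Xi_{M\setminus j})+\alpha'\,T_j\,\chi^T(\Xi_{M/j}).
\]
Here $\alpha$ is $u$ if $j$ is a coloop and $1$ otherwise, while $\alpha'$ is
$v$ if $j$ is a loop and $s$ otherwise. Separating the sets $A$ according to
whether they contain $j$ gives the same recursion for $R_M$.
\end{proof}

Taking $s=0$, $u=1$ and $v=-U$ gives
\begin{equation}\label{eq:Qweight}
  \Big(\sum_j(-U)^j\ext^j[\cQ_M^\vee]\Big)^\flat(p)
  =\prod_{i\in\loops(M^p)}(1-UT_i).
\end{equation}

\section{The Cohen--Macaulay property and the $K$-polynomial}\label{sec:CM}

Fix a pair $(M_1,M_2)$ and a generic $w$. For $p\in\RR^E$ define
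\[
  m(p)=\{x_i: i\notin\loops(M_1^{p-w_x})\}\ \cup\
       \{y_i: i\notin\loops(M_2^{p-w_y})\}.
\]
Let $\Delta$ be the complex of all subsets of the sets $m(p)$. We will show
that $\Delta$ is Cohen--Macaulay, and then that it equals $\Delta_w$.

\subsection{The monomial of a point}
The set $m(p)$ is unchanged when a multiple of $\one$ is added to $p$.
Moreover, \eqref{eq:loop} shows that for $z\in\{x_i,y_i\}$,
\begin{equation}\label{eq:mono}
  z\in m(p),\quad q\le p,\quad q_i=p_i\quad\Longrightarrow\quad z\in m(q).
\end{equation}
Write $p\wedge q$ for the coordinatewise minimum. By \eqref{eq:mono},
$m(p\wedge q)\supseteq m(p)\cap m(q)$.

\begin{lemma}\label{lem:exchange}
Let $F\in\Delta$ and $i\in E$.
\begin{enumerate}
\item At least one of $F\cup x_i$ and $F\cup y_i$ is a face of $\Delta$.
\item If both are faces, then so is $F\cup\{x_i,y_i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
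(1) Let $F\subseteq m(p)$, and suppose that $m(p)$ contains neither $x_i$ nor
$y_i$. Raise $p_i$ until $i$ first belongs to a maximum-weight basis of one of
the two matroids. This happens because $i$ is not a common loop. The bases that
had maximum weight at the start avoid $i$, and they still have maximum weight.
So $m(p)$ has lost nothing and has gained $x_i$ or $y_i$.

(2) Let $F\cup x_i\subseteq m(p)$ and $F\cup y_i\subseteq m(q)$. Adding a
multiple of $\one$ to $q$, we may assume $p_i=q_i$. Then
$F\cup\{x_i,y_i\}\subseteq m(p\wedge q)$ by \eqref{eq:mono}.
\end{proof}

\begin{lemma}\label{lem:D}\leavevmode
\begin{enumerate}
\item If $I$ is independent in $D$, then $x_Iy_I\in\Delta$.
\item If $I_1\sqcup I_2$ is the initial decomposition of a circuit $C$ of $D$,
then $y_{I_1}x_{I_2}\notin\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the variables of $F$ have their indices in $S$. Lowering the coordinates
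of $p$ outside $S$ preserves the condition $F\subseteq m(p)$. Once they are low
enough, they play no part in this condition, by \eqref{eq:loop}. So $F$ is a face
for $(M_1,M_2)$ if and only if it is a face for $(M_1|S,M_2|S)$. We may
therefore assume $I=E$ in (1) and $C=E$ in (2).

(1) The point $d=(1+\frac1n)\one$ satisfies
\[
  \langle d,e_S\rangle\le|S|+1\le\rk_{M_1}(S)+\rk_{M_2}(S)
  \qquad\text{for all nonempty }S.
\]
By Edmonds' description of a sum of polymatroids \cite{Edm}, it lies in
$IP(M_1)+IP(M_2)$. Take a cheapest splitting $(a,b)$ of $d$, and take $p$ as in
Lemma~\ref{lem:split}(1). Since $a_i,b_i\le1<d_i$, all $a_i$ and $b_i$ are
positive. So each $i$ lies in an independent set of $M_1$ of maximum
$(p-w_x)$-weight. Then $i$ is not spanned by the strictly heavier elements, for
otherwise one of them could replace it in that set. Thus $x_i\in m(p)$, and
likewise $y_i\in m(p)$.

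(2) Maximizing the weight of $y_{I_1}x_{I_2}$ is the same as minimizing that of
$x_{I_1}y_{I_2}$. By Lemma~\ref{lem:split}(2), $(e_{I_1},e_{I_2})$ is then the
unique cheapest splitting of $\one\in P(M_1)+P(M_2)$. It remains cheapest for
the weights $(w_x+\varepsilon e_{I_1},\,w_y+\varepsilon e_{I_2})$ with
$\varepsilon>0$ small. Lemma~\ref{lem:split}(1) for these weights gives $q$ such
that $I_1$ has maximum weight in $M_1$ for $q-w_x-\varepsilon e_{I_1}$. It follows
that $I_1$ is the only basis of $M_1^{q-w_x}$. In the same way, $I_2$ is the only
basis of $M_2^{q-w_y}$. Thus $m(q)=x_{I_1}y_{I_2}$.

Suppose that $y_{I_1}x_{I_2}\subseteq m(p)$. Adding a multiple of $\one$ to $p$,
we can arrange that $q\le p$ and $q_i=p_i$ for some $i$. By \eqref{eq:mono}, the
variable of $y_{I_1}x_{I_2}$ with index $i$ lies in $m(q)$, a contradiction.
\end{proof}

\subsection{A regular sequence}
The following theorem contains Theorem~\ref{thm:A}(2).

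\begin{theorem}\label{thm:CM}
The complex $\Delta$ is Cohen--Macaulay over $\Bbbk$ and equals $\Delta_w$.
\end{theorem}

\begin{proof}
For $0\le k\le n$, let $A_k=\Bbbk[\Delta]/(x_1-y_1,\dots,x_k-y_k)$. By
Lemma~\ref{lem:exchange}(2), no minimal non-face of $\Delta$ contains both $x_i$
and $y_i$. So the minimal non-faces remain squarefree when these two variables
are identified, and $A_k$ is again a Stanley--Reisner ring. Its faces correspond
to the faces of $\Delta$ that contain both or neither of $x_i,y_i$ for each
$i\le k$.

If $k<n$, every facet of this complex contains $x_{k+1}$ or $y_{k+1}$, by
Lemma~\ref{lem:exchange}(1). Hence $x_{k+1}-y_{k+1}$ lies in no minimal prime of
the reduced ring $A_k$, and is a nonzerodivisor. Finally, $A_n$ is the
Stanley--Reisner ring of $\{I:x_Iy_I\in\Delta\}$. By Lemma~\ref{lem:D} this is
the independence complex of $D$, so $A_n$ is Cohen--Macaulay of dimension
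$\rk D$. Therefore $\Bbbk[\Delta]$ is Cohen--Macaulay of dimension $n+\rk D$.

Each facet $F$ of $\Delta$ thus has $n+\rk D$ elements, among them $x_i$ or $y_i$
for every $i$. So the independent set $B=\{i:x_i,y_i\in F\}$ is a basis of $D$.
If $e\in E_1(B)$, then Lemma~\ref{lem:D}(2), applied to the circuit in $B\cup e$,
gives $y_e\notin F$, so $x_e\in F$. The case $e\in E_2(B)$ is symmetric. Hence
$F=x_{B\cup E_1(B)}\,y_{B\cup E_2(B)}$. Every basis $B$ occurs, because $x_By_B$
is a face.
\end{proof}

\subsection{The $K$-polynomial}

\begin{proposition}\label{prop:Kint}
We have
\[
  \K(\Delta_w)=\int\prod_{i\in\loops(M_1^{p-w_x})}(1-x_i)
  \prod_{i\in\loops(M_2^{p-w_y})}(1-y_i)\ d\chi(p).
\]
\end{proposition}

\begin{proof}
For a set $F$ of variables, $Y_F=\{p:F\subseteq m(p)\}$ is a finite union of
closed polyhedra. It is stable under $\wedge$ and under adding multiples of
$\one$. If $F\in\Delta$ and $R$ is large, the compact set $Y_F\cap[-R,R]^E$
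therefore has a least element $q$. The maps $p\mapsto p\wedge(q+s\one)$, for
$0\le s\le2R$, contract this set to $q$. By (E1), $\int_{Y_F}d\chi$ is $1$ for
$F\in\Delta$, and it is $0$ otherwise. Inserting this in \eqref{eq:Kdef} gives
\[
  \K(\Delta)=\int\sum_{F\subseteq m(p)}\ \prod_{z\in F}z\prod_{z\notin F}(1-z)\ d\chi(p)
  =\int\prod_{z\notin m(p)}(1-z)\ d\chi(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1) and (3)]
Multiply the integrand in Proposition~\ref{prop:Kint} by the indicator of
$\loops(M_1)\cap\loops(M_2)=\emptyset$. For fixed $p$, the result is bivaluative
by Lemma~\ref{lem:val}. As a function of $p$, it is constant on each of the
finitely many sets $(w_x+\sigma)\cap(w_y+\sigma')$ with $\sigma,\sigma'$ braid
cones, and these sets do not depend on the matroids. This proves (1). Part (3)
follows from Proposition~\ref{prop:Kint}, equation \eqref{eq:Qweight} and
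Proposition~\ref{prop:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Substituting $z=1-(1-z)$ in the first product of \eqref{eq:Kdef} gives
\[
  \K(\Delta)=\sum_{F\in\Delta}c_F\prod_{z\notin F}(1-z),\qquad
  c_F=\sum_{G\in\link F}(-1)^{|G|}.
\]
Suppose that $F$ contains neither $x_e$ nor $y_e$, and group the faces $G$ by
$G\setminus\{x_e,y_e\}$. By Lemma~\ref{lem:exchange}, the sets $G\cap\{x_e,y_e\}$
in one group are all the subsets of a nonempty set. So $c_F=0$.

The terms of degree $n$ therefore come only from the faces
$F=x_{E\setminus B}\,y_B$. The link of such a face has dimension $\rho-1$, so
Reisner's criterion gives $c_F=(-1)^\rho\dim\widetilde H_{\rho-1}(\link F;\Bbbk)$.
In the $\ZZ^2$-grading, the coefficient of $U_1^iU_2^j$ is
$(-1)^n\sum_{|B|=i}c_{x_{E\setminus B}y_B}$. Compare this with
Theorem~\ref{thm:A}(3).
\end{proof}

\section{Positivity of Speyer's invariant}\label{sec:g}

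Let $\mathsf T_M$ be the Tutte polynomial, and put $\tau(M)=\mathsf T_M(-t,0)$.
Then $\tau$ is multiplicative over direct sums, with value $0$ on a loop and
$-t$ on a coloop. If $j$ is neither a loop nor a coloop, then
$\tau(M)=\tau(M\setminus j)+\tau(M/j)$. In this section $w\in\RR^E$ is a single
vector with $\QQ$-linearly independent entries, and integrals are taken over
$V=\RR^E/\RR\one$.

\subsection{An integral formula}
For a basis $B$ of $M$, let $\Omega_B\subseteq V$ be the set of $p$ such that $B$
is the only basis of $M^{p-w}$. Explicitly,
\[
  \Omega_B=\{p: p_i-w_i>p_j-w_j\text{ whenever $i\in B$, $j\notin B$ and
  $(B\setminus i)\cup j$ is a basis}\}.
\]

\begin{proposition}\label{prop:gint}
If $M$ is connected and $n\ge2$, then
\[
  g_M(t)=-\sum_B\int_{\Omega_B}\tau(M^p)\,d\chi(p).
\]
\end{proposition}

\begin{proof}
Let $\eta=\ext^r[\cS_M]$, where $r=\rk M$, and let $\xi$ be the value of $\Xi_M$
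at $s=1$, $u=-1-t$, $v=-1$. Since
$\prod_{i\in B}(1+uT_i^{-1})=T^{-e_B}\prod_{i\in B}(u+T_i)$, equation
\eqref{eq:g} says that $-g_M(t)=\chi(\xi\eta)$.

We compute the two weights at $T_1=\dots=T_n=1$. By Proposition~\ref{prop:taut},
$\xi^\flat(p)=\mathsf T_{M^p}(1+u,1+v)=\tau(M^p)$. Next,
$\eta=T^{-\one}\ext^{n-r}[\cQ_M^\vee]$. So by \eqref{eq:Qweight}, $\eta^\flat(p)$
is $1$ if $M^p$ has $n-r$ loops, that is, a single basis, and it is $0$
otherwise. Apply Proposition~\ref{prop:product} with $(w_x,w_y)=(0,w)$.
\end{proof}

We will show that each basis contributes a polynomial with non-negative
coefficients. We begin with the local calculation.

\subsection{Lexicographic families}

\begin{definition}
A family $\cH$ of nonempty proper subsets of $E$ is \emph{lexicographic} if it
arises as follows from a total order on $E$, with first element $o$, and signs
$\epsilon_i=\pm1$ for $i\ne o$. Given $S$, let $i$ be the first element that $S$
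separates from $o$. Then $S\in\cH$ if and only if
$\epsilon_i\big((e_S)_i-(e_S)_o\big)>0$.
\end{definition}

For a matroid $M$ on $E$, put
\[
  N_\cH(M)=\sum_{\substack{\emptyset=S_0\subsetneq\dots\subsetneq S_k=E\\
  S_1,\dots,S_{k-1}\in\cH}}(-1)^k\prod_{a=1}^k\tau(M|S_a/S_{a-1}).
\]

\begin{lemma}\label{lem:local}
If $\cH$ is lexicographic, then $N_\cH(M)$ has non-negative coefficients.
\end{lemma}

\begin{proof}
If $n=1$, then $N_\cH(M)=-\tau(M)$ is $t$ or $0$. Let $n>1$, let $j$ be the last
element, and let $\cH'$ be the family on $E\setminus j$ defined by the same order
and signs. Exactly one of $\{j\}$ and $E\setminus j$ lies in $\cH$. Any other
nonempty proper subset $S$ lies in $\cH$ if and only if $S\setminus j\in\cH'$.
We claim that $N_\cH(M)=0$ if $j$ is a loop or a coloop, and that otherwise
\begin{equation}\label{eq:dc}
  N_\cH(M)=N_{\cH'}(M\setminus j)+(1+\gamma t)\,N_{\cH'}(M/j),
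\end{equation}
where $\gamma=1$ if $\{j\}\in\cH$ and $\gamma=0$ if not. The lemma then follows
by induction.

Group the chains in $N_\cH(M)$ by the chain they induce on $E\setminus j$. Fix
one of the chains indexing the sum $N_{\cH'}$, and realize it by a vector
$q\in\RR^{E\setminus j}$ with $k$ distinct values. The chains above it are those
of the vectors $p=(q,p_j)$. Either $p_j$ is one of the $k$ values, which gives
the sign $(-1)^k$, or $p_j$ lies in one of the $k+1$ open intervals they
delimit, which gives the opposite sign. All of these positions are allowed except
for one unbounded interval. The top interval is allowed exactly when $\gamma=1$.

If $j$ is a loop or a coloop of $M$, then $\tau(M^p)$ does not depend on $p_j$,
and the $k$ values cancel the $k$ allowed intervals.

Otherwise, let $h$ be the largest value of $q$ such that $\{i:q_i\ge h\}$ spans
$j$. By \eqref{eq:loop} and \eqref{eq:coloop}, $j$ is a loop of $M^p$ for
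$p_j<h$, a coloop for $p_j>h$, and neither for $p_j=h$. When $j$ is not a coloop
of $M^p$ we have $M^p\setminus j=(M\setminus j)^q$, and when it is not a loop we
have $M^p/j=(M/j)^q$. Hence
\[
  \tau(M^p)=\begin{cases}
    0&p_j<h,\\
    \tau((M\setminus j)^q)+\tau((M/j)^q)&p_j=h,\\
    -t\,\tau((M/j)^q)&p_j>h.
  \end{cases}
\]
Each value above $h$ cancels the interval just below it. This leaves $p_j=h$ and,
if $\gamma=1$, the top interval. Together they contribute
\[
  (-1)^k\big(\tau((M\setminus j)^q)+(1+\gamma t)\,\tau((M/j)^q)\big).
\]
Summing over the chains on $E\setminus j$ gives \eqref{eq:dc}.
\end{proof}

\begin{example}
Let $M=U_{2,4}$, so that $\tau(M)=t^2-2t$. Apart from $\emptyset\subsetneq E$, the
only chains with loopless minors are $\emptyset\subsetneq\{i\}\subsetneq E$, and
each contributes $t^2$. If $\cH$ contains $d$ singletons, then
$N_\cH(M)=2t+(d-1)t^2$. A lexicographic family contains one of the first two
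singletons, so $d\ge1$.
\end{example}

\subsection{Integration over a cone}

\begin{proposition}\label{prop:cone}
Let $\Gamma$ be a directed graph on $E$ whose underlying graph is connected, and let
\[
  \Omega=\{p\in V: p_i-w_i>p_j-w_j\text{ for every arc }i\to j\text{ of }\Gamma\}.
\]
For every matroid $M$ on $E$, the polynomial $-\int_\Omega\tau(M^p)\,d\chi(p)$ has
non-negative coefficients.
\end{proposition}

\begin{proof}
We may assume that $\Omega$ is nonempty.

\smallskip\noindent\emph{Step 1: a height function.}
Order $E$ so that each element other than the first, $o$, is adjacent in $\Gamma$
to an earlier one. For $2\le m\le n$, choose an arc $i\to j$ joining the $m$th
element to an earlier one, and put $\ell_m(p)=p_i-p_j$. Let
\[
  \theta=\sum_{m=2}^n2^{-m}\ell_m .
\]
The $\ell_m$ are coordinates on $V$, and they are non-negative on the recession
cone of $\overline\Omega$. So $\theta$ is positive on the nonzero vectors of that
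cone, and $\overline\Omega$ contains no line.

For a nonempty proper subset $S$, each $\ell_m(e_S)$ is $0$ or $\pm1$, so the first
nonzero one gives the sign of $\theta(e_S)$. It belongs to the first element $i$
that $S$ separates from $o$, and it equals $(e_S)_i-(e_S)_o$ up to a sign that
depends only on $i$. Hence $\theta(e_S)\ne0$, and the family
$\cH=\{S:\theta(e_S)<0\}$ is lexicographic.

\smallskip\noindent\emph{Step 2: grouping cells by their highest point.}
For a braid cone $\sigma$ meeting $\Omega$, let $Q_\sigma$ be the closure of
$\sigma\cap\Omega$. It has the same dimension as $\sigma$. It is cut out by
conditions on differences of coordinates, so each of its edges is parallel to some
$e_S$, and $\theta$ is constant on none of them. If $Q_\sigma$ is bounded, $\theta$
therefore has a unique maximum on it, at a vertex. If $Q_\sigma$ is unbounded,
$\theta$ has no maximum on it, by Step~1. So (E2) gives
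\begin{equation}\label{eq:morse}
  -\int_\Omega\tau(M^p)\,d\chi(p)=\sum_q\
  \sum_{\sigma\,:\,\theta|_{Q_\sigma}\text{ is maximal at }q}
  (-1)^{\dim\sigma+1}\tau(M^\sigma),
\end{equation}
where $q$ runs over the vertices of the polyhedra $Q_\sigma$. We fix $q$ and show
that the inner sum has non-negative coefficients.

\smallskip\noindent\emph{Step 3: the tree at $q$.}
Let $E_1,\dots,E_k$ be the blocks of $q$, and write $M^q=\bigoplus_aM_a$ with $M_a$
on $E_a$. Call an arc of $\Gamma$ \emph{tight} if its inequality becomes an equality
at $q$. Let $F_1,\dots,F_l$ be the components of the graph on $E$ formed by the tight
arcs. Let $W\subseteq V$ consist of the vectors constant on each $E_a$, and
$W'\subseteq V$ of those constant on each $F_b$. Form a bipartite multigraph $G$ with
vertices $E_a$ and $F_b$ and edge set $E$, in which the edge $i$ joins the two sets
that contain $i$.

Since $q$ is a vertex of some $Q_\sigma$, we have $W\cap W'=0$, and so $G$ is
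connected. The vector $q$ is constant on each $E_a$, and $q-w$ is constant on each
$F_b$. Around a cycle of $G$, the alternating sum of the numbers $w_i=q_i-(q_i-w_i)$
would therefore vanish, contrary to the choice of $w$. So $G$ is a tree. Hence
$(k-1)+(l-1)=n-1$, and $V=W\oplus W'$.

For $i\in E_a$, let $\hat\imath\subseteq E$ be the set of edges in the branch of $G$
that leaves the vertex $E_a$ along $i$, including $i$ itself. For fixed $a$, these
sets partition $E$. For $S\subseteq E_a$, put $\hat S=\bigcup_{i\in S}\hat\imath$. At
any vertex other than $E_a$, all the edges lie in one branch. It follows that
\begin{equation}\label{eq:hat}
  e_{\hat S}\in W'\qquad\text{and}\qquad e_{\hat S}-e_S\in W.
\end{equation}

\smallskip\noindent\emph{Step 4: the contribution of $q$.}
Near $q$, the set $\Omega$ agrees with $q+\Lambda$, where $\Lambda$ is the nonempty open
cone defined by the tight arcs. We have $\Lambda+W'=\Lambda$, so $\Lambda\cap W$ is
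nonempty. A braid cone $\sigma$ with $q$ in its closure amounts to a choice of a chain
from $\emptyset$ to $E_a$ in each block $E_a$. Let $\mathcal C(\sigma)$ be the collection
of the intermediate sets of these chains. Near $q$, the cone $\sigma$ agrees with
$q+W+\sum_{S\in\mathcal C(\sigma)}\RR_{>0}\,e_S$. So by \eqref{eq:hat}, near $q$ the set
$\sigma\cap\Omega$ agrees with
\[
  q+(\Lambda\cap W)+\sum_{S\in\mathcal C(\sigma)}\RR_{>0}\,e_{\hat S}.
\]
In particular, every such $\sigma$ meets $\Omega$. Moreover, $\theta|_{Q_\sigma}$ is maximal
at $q$ if and only if
\begin{itemize}
\item[(i)] $\theta\le0$ on $\Lambda\cap W$, and
\item[(ii)] $\hat S\in\cH$ for all $S\in\mathcal C(\sigma)$.
\end{itemize}
Condition (i) does not involve $\sigma$. If it fails, the inner sum in \eqref{eq:morse} is
empty. Suppose it holds. The exponent $\dim\sigma+1$ is the number of blocks of $\sigma$,
and $\tau$ is multiplicative, so the inner sum equals
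\[
  \prod_{a=1}^kN_{\cH_a}(M_a),\qquad\text{where }
  \cH_a=\{S:\emptyset\ne S\subsetneq E_a,\ \hat S\in\cH\}.
\]
Each $\cH_a$ is lexicographic. Indeed, order the elements $i\in E_a$ by the first elements
of the sets $\hat\imath$, and give $i$ the sign of the first element of $\hat\imath$. Let
$i$ be the first element that $S$ separates from the first element of $E_a$. Then the first
element that $\hat S$ separates from $o$ is the first element of $\hat\imath$, so the two
membership tests agree. By Lemma~\ref{lem:local}, the product has non-negative coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Since $g_M=0$ when $M$ has a loop or a coloop, (G1) lets us assume that $M$ is connected and
$n\ge2$. For a basis $B$, let $\Gamma$ have an arc $i\to j$ whenever $i\in B$, $j\notin B$ and
$(B\setminus i)\cup j$ is a basis. The vectors $e_j-e_i$ are the directions of the edges of
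$P(M)$ at $e_B$. They span a space of dimension $\dim P(M)=n-1$, so $\Gamma$ is connected.
Proposition~\ref{prop:cone} thus applies to each $\Omega_B$, and Proposition~\ref{prop:gint}
writes $g_M(t)$ as a sum of polynomials with non-negative coefficients.
\end{proof}

\begin{thebibliography}{BEST}

\bibitem[AB]{AB} K.~Adiprasito and A.~Bj\"orner,
\emph{Morse theory and Lefschetz properties on smooth tropical varieties}, arXiv:1401.7301.

\bibitem[AEP]{AEP} F.~Ardila-Mantilla, C.~Eur and R.~Penaguiao,
\emph{The tropical critical points of an affine matroid}, SIAM J. Discrete Math. \textbf{38} (2024).

\bibitem[Bar]{Bar} A.~Barvinok, \emph{A course in convexity},
Grad. Stud. Math. 54, Amer. Math. Soc., 2002.

\bibitem[BEST]{BEST} A.~Berget, C.~Eur, H.~Spink and D.~Tseng,
\emph{Tautological classes of matroids}, Invent. Math. \textbf{233} (2023).

\bibitem[BF]{BF} A.~Berget and A.~Fink,
\emph{The external activity complex of a pair of matroids}, arXiv:2412.11759.

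\bibitem[Bri]{Bri} M.~Brion, \emph{Points entiers dans les poly\`edres convexes},
Ann. Sci. \'Ecole Norm. Sup. \textbf{21} (1988).

\bibitem[CDG]{CDG} A.~Conca, E.~De~Negri and E.~Gorla,
\emph{Universal Gr\"obner bases and Cartwright--Sturmfels ideals}, Int. Math. Res. Not. (2020).

\bibitem[Edm]{Edm} J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra},
in: Combinatorial structures and their applications, Gordon and Breach, 1970.

\bibitem[EFL]{EFL} C.~Eur, A.~Fink and M.~Larson,
\emph{Vanishing theorems for combinatorial geometries}, arXiv:2510.05207.

\bibitem[EHL]{EHL} C.~Eur, J.~Huh and M.~Larson,
\emph{Stellahedral geometry of matroids}, Forum Math. Pi \textbf{11} (2023), e24.

\bibitem[Fra]{Fra} A.~Frank, \emph{A weighted matroid intersection algorithm},
J. Algorithms \textbf{2} (1981).

\bibitem[FS]{FS} A.~Fink and D.~Speyer,
\emph{$K$-classes for matroids and equivariant localization},
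Duke Math. J. \textbf{161} (2012), 2699--2723.

\bibitem[FSS]{FSS} A.~Fink, K.~Shaw and D.~Speyer,
\emph{The omega invariant of a matroid}, arXiv:2411.19521.

\bibitem[Law]{Law} J.~Lawrence, \emph{Lopsided sets and orthant-intersection by convex sets},
Pacific J. Math. \textbf{104} (1983).

\bibitem[Mor]{Mor} R.~Morelli, \emph{The $K$-theory of a toric variety},
Adv. Math. \textbf{100} (1993).

\bibitem[MS]{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra},
Grad. Texts in Math. 227, Springer, 2005.

\bibitem[Oxl]{Oxl} J.~Oxley, \emph{Matroid theory}, 2nd ed., Oxford Univ. Press, 2011.

\bibitem[OY]{OY} R.~Okazaki and K.~Yanagawa,
\emph{The Cohen--Macaulayness of the bounded complex of an affine oriented matroid},
arXiv:1512.06040.

\bibitem[PB]{PB} J.~S.~Provan and L.~J.~Billera,
\emph{Decompositions of simplicial complexes related to diameters of convex polyhedra},
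Math. Oper. Res. \textbf{5} (1980).

\bibitem[Spe08]{Spe08} D.~Speyer, \emph{Tropical linear spaces},
SIAM J. Discrete Math. \textbf{22} (2008).

\bibitem[Spe09]{Spe09} D.~Speyer,
\emph{A matroid invariant via the $K$-theory of the Grassmannian}, Adv. Math. \textbf{221} (2009).

\bibitem[W1]{W1} Y.~Wang,
\emph{Grothendieck weights on permutohedral varieties and matroids}, arXiv:2605.09762.

\bibitem[W2]{W2} Y.~Wang,
\emph{Grothendieck weights and $K$-theoretic positivity for matroids}, arXiv:2608.09844.

\bibitem[W3]{W3} Y.~Wang, \emph{Positivity of the $g$-polynomial}, arXiv:2612.50611.

\end{thebibliography}
\end{document}
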